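\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\tm}{\mathsf{t}}
\newcommand{\Lax}{\mathsf{L}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hp}{\mathcal{H}_p}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}

\title{The Baxter operator of the $q$-Toda and Toda$_2$ chains\\ without intertwiners.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Babelon, Kozlowski and Pasquier on the modular invariant
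Baxter operator $\Q(\la)$ of the periodic $q$-Toda and Toda$_2$ chains. The proof covers their whole
two-coupling family, for real and for complex conjugate periods. It rests on one exchange relation
between $\Q(\la)\Q(\mu)^*$ and $\Q(\mu)\Q(\la)^*$, obtained from Plancherel's formula. This relation
makes the $\Q(\la)$ commute, shows by reflection that their eigenvalues are entire for the two chains
and, with the Baxter equation, makes them commute with the transfer matrices. At fixed momentum the
$\Q(\la)$ are compact and normal, so no hypothesis on the spectrum or on the decay of eigenfunctions
is needed.
\end{abstract}

\section{Introduction.}

The Baxter operator entered the theory of the Toda chain with the work of Gaudin and Pasquier
\cite{GP}. Its kernel is a product of nearest neighbour weights. The Baxter equation comes from
triangularising the Lax matrix on this kernel, and commutativity comes from a symmetry of the
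one-dimensional integrals into which a product of two kernels splits. Bytsko and Teschner
\cite{BT06,BT09} developed this method for lattice models built on the modular double. There the
symmetry is the star--triangle relation, and the Baxter operators are hermitian up to a phase. For the
periodic $q$-Toda chain \cite{Ru90}, Halln\"as and Ruijsenaars \cite{HR} found modular invariant kernel
functions and proved that they define Hilbert--Schmidt operators.

Babelon, Kozlowski and Pasquier \cite{BKP} constructed a Baxter operator for a family of periodic
chains which contains the $q$-Toda and Toda$_2$ chains. Guided by a B\"acklund transformation, they
introduce an auxiliary Lax matrix, build two quantum intertwiners, and check a Yang--Baxter equation
between them by means of the Sch\"utzenberger relation. The commutation relations then follow by
formally taking traces over $L^2(\R)$. The eigenvalues are shown to be entire by a pinching argument,
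which assumes a point spectrum and fast enough decay of the eigenfunctions. This property is the input
of the quantisation conditions of \cite{BKP2}. For \emph{open} chains, commutativity has a short proof
from the pentagon identity, due to Schrader and Shapiro \cite{SS} and extended by Jeong, Kimura and Lee
\cite{JKL}. That proof is an induction starting from one end of the chain and does not cover the
periodic case.

Here we prove the theorem of \cite{BKP} directly from the kernel. We use no intertwiner, Yang--Baxter
equation, operator trace or pinching. Apart from elementary properties of the quantum dilogarithm, the
only input is one classical Fourier transform, which \cite{BKP} needs as well.

The kernel contains a factor $\Phi$ which couples neighbouring integration variables in
$\Q(\la)\Q(\mu)$, so this product does not split as in \cite{GP}. But $\Phi$ is a phase, and it drops
out of $\Q(\la)\Q(\mu)^*$. The latter product does split, and it is symmetric in $\la,\mu$ up to a
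scalar. Consequently $\Q(\la)\Q(\mu)^*\Q(\nu)$ is symmetric in $\la,\nu$. Letting one of the three
factors degenerate to the cyclic shift gives both commutativity and normality. On an eigenvalue the
same relation becomes a reflection formula, which turns analyticity in a half-plane into analyticity in
the plane.

Several ingredients are borrowed. The kernel is that of \cite{BKP}. The triangularisation in Subsection
\ref{sec:baxter} is the one of \cite{GP,BKP}, to which we add the justification of the contour shifts.
The telescoping of local identities and the reality of eigenvalues up to a phase follow the pattern of
\cite{GP,BT06,BT09}. Identity \eqref{JW} is the known hyperbolic Euler transformation, which we derive
in the classical way by iterating Heine's transformation, see \cite{FKV,Vo} and \cite[Lemma 6.1]{Hu}.
Deducing the commutation with the transfer matrix from that of the $\Q$'s appears in \cite{De}, and
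studying difference operators through a Hilbert--Schmidt kernel is Ruijsenaars' method \cite{Ru15}.

Section \ref{sec:models} fixes the notation and states the theorem. Section \ref{sec:exchange} proves
the exchange relation and the commutativity. Section \ref{sec:TQ} derives the Baxter equation, the
analytic properties of the eigenvalues and the commutation with the transfer matrices. Appendix
\ref{app} states the facts on special functions that we use.

\section{The models and their $\Q$ operator}\label{sec:models}

\subsection{The transfer matrix and its dual}

The chain has $N\ge2$ sites, labelled modulo $N$. The periods $\om_1,\om_2$ are either positive, or
complex conjugate with positive real part. After rescaling all lengths we may take $\om_1\om_2=1$. We
set $\Om=\om_1+\om_2>0$ and $c=\ii\Om/2$. The couplings $\kappa_1,\kappa_2$ belong to
$\R\cup\{+\infty\}$, and at least one of them is finite.

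To treat the model and its dual together, let $\om$ be either period and write
\[
[x]=\e^{-2\pi\om x},\qquad q=\e^{\ii\pi\om^2},\qquad z=[\la],\qquad d_1=[\kappa_1],\qquad d_2=[\kappa_2].
\]
Note that $[c]=-q^{-1}$. With $T_j$ the shift $x_j\mapsto x_j+\ii\om$, the Lax and transfer matrices are
\begin{equation}\label{lax}
\Lax_j(\la)=\begin{pmatrix} z-T_j & z\,[x_j]\,(d_2+q^{-1}d_1T_j)\\ -[-x_j] & -d_2\end{pmatrix},
\qquad \tm_\om(\la)=\operatorname{Tr}\big(\Lax_N(\la)\cdots\Lax_1(\la)\big).
\end{equation}
This Lax matrix is conjugate to that of \cite{BKP} by a constant diagonal matrix, so $\tm_{\om_1}$ and
$\tm_{\om_2}$ are the transfer matrix of \cite{BKP} and its dual. The two chains of the title are
\begin{itemize}
\item $q$-Toda: $\kappa_2=+\infty$, that is $d_2=0$;
\item Toda$_2$: $\kappa_1=+\infty$, that is $d_1=0$.
\end{itemize}

A translation along $\one=(1,\dots,1)$ conjugates all the $\Lax_j$ by the same diagonal matrix, and
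therefore commutes with $\tm_\om(\la)$. Since $T_j[x_j]=q^{-2}[x_j]T_j$, the formal adjoint of each
entry of $\Lax_j$ is the same entry taken at $(\bar\om,\bar\la)$. Entries at different sites commute, so
the formal adjoint of $\tm_\om(\la)$ is $\tm_{\bar\om}(\bar\la)$.

\subsection{The sectors of fixed momentum}

The space $L^2(\R^N)$ is the direct integral over $p\in\R$ of the Hilbert spaces
\[
\Hp=\Big\{f:\ f(x+\xi\one)=\e^{\ii p\xi}f(x)\ \ (\xi\in\R),\quad \|f\|^2=\int_{x_N=0}|f|^2<\infty\Big\}.
\]
All our operators respect this decomposition, so we fix $p$. The scalar product
$\langle\cdot,\cdot\rangle$ of $\Hp$ is linear in its second argument.

As $\tm_\om$ is unbounded, we need test functions. Let $\G$ be the span of the Gaussians
$\e^{-\pi x\cdot x+k\cdot x}$, $k\in\C^N$. It is stable under complex shifts and multiplication by
exponentials, hence under $\tm_\om$ and its transpose $\tm_\om^{\,t}$. We regard $f\in\Hp$ as the linear
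form $(g,f)=\int_{\R^N}gf$ on $\G$. This form determines $f$, by injectivity of the Fourier transform.
We let $\tm_\om$ act on linear forms by $(g,\tm_\om f)=(\tm_\om^{\,t}g,f)$. For real $\xi$, and then for
complex $\xi$ by analyticity,
\begin{equation}\label{transl}
\big(g(\cdot-\xi\one),f\big)=\e^{\ii p\xi}(g,f).
\end{equation}

Finally, set $\Pi g(x)=\int_\R g(x+\xi\one)\e^{-\ii p\xi}\dd\xi$ and $\D=\Pi\G\subset\Hp$. The functions
in $\D$ are entire and $\tm_\om\Pi=\Pi\tm_\om$, so $\D$ is stable under both transfer matrices. For
$g\in\G$ and $f\in\Hp$ one has
\begin{equation}\label{pairing}
(g,f)=\langle\Pi\bar g,f\rangle,\qquad
\big(g,\tm_\om(\la)f\big)=\big\langle\tm_{\bar\om}(\bar\la)\Pi\bar g,f\big\rangle .
\end{equation}
In particular $\D$ is dense in $\Hp$.

\subsection{Definition and properties of the $\Q$ operator}

Let $\vp$ be the quantum dilogarithm of Appendix \ref{app}, and define
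\begin{equation}\label{weights}
A_\la(\alpha)=\frac{\e^{-2\pi\ii\la\alpha}}{\vp(\alpha-\la)},\qquad
B_\la(\beta)=\frac{\vp(\beta+\kappa_2)}{\vp(\beta+\la+\kappa_1+c)},\qquad
\Phi(y)=\prod_{j=1}^N\vp(y_j-y_{j-1}+\kappa_1).
\end{equation}
A factor $\vp$ containing an infinite coupling is to be read as $1$. Note that $|\Phi|=1$ on $\R^N$. We
write
\[
\alpha_j=y_j-x_j,\qquad\beta_j=x_j-y_{j-1},\qquad\gamma=\tfrac12(\la+c),
\]
and will use repeatedly that $\sum_j(\alpha_j+\beta_j)=0$. For $|\Im\la|<\Om/2$, the Baxter operator on
$\Hp$ is $\Q(\la)=\K_\la\Phi$, where
\begin{equation}\label{defQ}
(\K_\la f)(x)=\int_{\R^N}K_\la(x,y)f(y)\,\dd y,\qquad
K_\la(x,y)=\e^{\ii p\gamma}\prod_{j=1}^NA_\la(\alpha_j+\gamma)\,B_\la(\beta_j-\gamma).
\end{equation}
In other words, one integrates the kernel $\Phi\prod_jA_\la(\alpha_j)B_\la(\beta_j)$ over
$y\in\R^N+\gamma\one$. This contour separates the ascending series of poles from the descending ones.

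In our notation, the local kernel of \cite{BKP} is
\[
\mathcal L_\la(x,u;v)=\e^{-2\pi\Om\la}A_\la(u-x+2c)\,B_\la(x-v-2c)\,\vp(u-v+\kappa_1).
\]
Their operator at momentum $p$ is therefore $\e^{\Om(p-2\pi N\la)}\Q(\la)$, and this scalar factor turns
\eqref{baxter} below into their Baxter equation. We read their integral along the separating contour.
For real $\la$ it is $\Im y_j=-3\Om/4$ in their variables, the line on which the kernel is derived in
\cite[\S3.2]{BKP} before being formally moved to the real axis.

\medskip
\noindent\textbf{Theorem.} \emph{The following holds for every $p\in\R$ and for $\om=\om_1,\om_2$.}
{\itshape
\begin{itemize}
\item[i)] In the strip $|\Im\la|<\Om/2$, $\Q(\la)$ is a holomorphic family of Hilbert--Schmidt operators
on $\Hp$, invariant under $\om_1\leftrightarrow\om_2$.
\item[ii)] For $\la,\mu$ in the strip, $\Q(\la)$ commutes with $\Q(\mu)$ and with $\Q(\mu)^*$. Thus
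$\Hp$ has an orthonormal basis of joint eigenvectors of the $\Q(\la)$.
\item[iii)] For $g\in\G$ and $f\in\Hp$, the function $(g,\Q(\la)f)$ continues meromorphically to $\C$,
with no pole in $\Im\la<\Om/2$. The continuation satisfies the Baxter equation
\begin{gather}
\tm_\om(\la)\Q(\la)=\Delta^-_\om(\la)\,\Q(\la-\ii\om)+\Delta^+_\om(\la)\,\Q(\la+\ii\om),\label{baxter}\\
\Delta^-_\om(\la)=\e^{-\om p}(-qz)^{-N},\qquad\Delta^+_\om(\la)=(-z/q)^N(d_2+q^{-1}d_1z)^N.\nonumber
\end{gather}
\item[iv)] For the $q$-Toda and Toda$_2$ chains, every joint eigenvalue $\qq(\la)$ extends to an entire
function. If both couplings are finite, $\qq$ is meromorphic and its poles are, with multiplicity, among
those of $\vp(\la+\kappa_1-\kappa_2)^{-N}$. These are the $N$-th order poles on the lattice
$\kappa_2-\kappa_1+c+\ii\mathbb N\om_1+\ii\mathbb N\om_2$. A pole has its full order unless $\qq$
vanishes at the conjugate point, and the first pole always has order $N$.
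\item[v)] A joint eigenvector with $\qq\not\equiv0$ is an eigenvector of $\tm_\om(\la)$, and the two
eigenvalues satisfy the scalar form of \eqref{baxter}. On $\D$ one has
$\tm_\om(\mu)\Q(\la)=\Q(\la)\tm_\om(\mu)$, and all the transfer matrices commute with one another.
\end{itemize}}

\section{The exchange relation}\label{sec:exchange}

\subsection{Bounds on the kernel}\label{sec:bounds}

We first prove $i)$. Put $\ell=\Im\la$ and $\zeta_\pm=\max(\pm\Re\zeta,0)$. Let $\Im\alpha=h$ and
$\Im\beta=-h$. The poles of $A_\la(\alpha)$ lie in $h\ge\ell+\Om/2$, and $B_\la(\beta)$ has no pole for
$\ell<h<\Om/2$. Away from the poles, \eqref{phibound} gives, locally uniformly in $\la$ and $h$,
\begin{equation}\label{ABbound}
|A_\la(\alpha)|\lesssim\e^{2\pi(\ell\alpha_+-h\alpha_-)},\qquad
|B_\la(\beta)|\lesssim\e^{-2\pi\varrho\beta_-},\qquad
\varrho=\begin{cases}h&\text{if }\kappa_1=\infty,\\ \ell+\Om/2-h&\text{if }\kappa_2=\infty,\\
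\ell+\Om/2&\text{otherwise.}\end{cases}
\end{equation}
In all three cases, $\varrho>\ell$ whenever $\ell<h<\Om/2$.

In \eqref{defQ} we have $|\ell|<\Om/2$ and $h=\Im\gamma=\ell/2+\Om/4$. No pole is met, and
$\varrho\ge h>\max(\ell,0)$. Choose $h_0$ with $\max(\ell,0)<h_0<h$ and multiply the kernel by
$1=\prod_j\e^{-2\pi h_0(\alpha_j+\beta_j)}$. Each weight then decays at both ends, so that for some
$\eps>0$
\begin{equation}\label{Kbound}
|K_\la(x,y)|\lesssim\exp\Big(-\eps\sum_j\big(|\alpha_j|+|\beta_j|\big)\Big).
\end{equation}
The sum is a norm on $\{x_N=0\}\times\R^N$. On $\Hp\simeq L^2(\{x_N=0\})$, the operator $\K_\la$ has the
kernel $\int_\R K_\la(x,y+\xi\one)\e^{\ii p\xi}\dd\xi$, which therefore decays exponentially, locally
uniformly in $\la$. Since $\vp$ and $c$ are symmetric in the periods, $i)$ follows. The bound
\eqref{Kbound} also allows adjoints and products to be computed on the kernels $K_\la(x,y)$ in the usual
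way.

If one coupling tends to $+\infty$ while the other stays finite, the factors of the kernel which contain
it stay uniformly bounded and tend to $1$. By dominated convergence, \emph{the $q$-Toda and Toda$_2$
operators are norm limits of operators with finite couplings.}

\subsection{Two one-dimensional identities}

Let $\varpi$ and $D_a(t)=\varpi(a+t)\varpi(a-t)$ be as in Appendix \ref{app}. For real $r$ set
$W_r=D_{r-c/2}$ and $V_r=A_{r-c/2}$, and write
\[
J[f,g](u,\theta)=\int_\R f(t+\tfrac u2)\,\overline{g(t-\tfrac u2)}\;\e^{2\pi\ii\theta t}\,\dd t .
\]
We claim that, for real $r,r',u$ and with $m=r-r'$,
\begin{align}
J[W_r,W_{r'}](u,\theta)&=\frac{\varpi(2r)}{\varpi(2r')}\,\frac{D_m(u)}{D_m(\theta)}\,
J[W_{r'},W_r](u,\theta), &&|\Im\theta|<\Om/2,\label{JW}\\
J[V_r,V_{r'}](u,\theta)&=\frac{\e^{-2\pi\ii r^2}}{\e^{-2\pi\ii r'^2}}\,\frac{D_m(u)}{D_m(\theta)}\,
J[V_{r'},V_r](u,\theta), &&\Im\theta=-\Om/4.\label{JV}
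\end{align}
In both proofs we put $s=r+r'$.

The function $W_r$ is even and is $O(\e^{-\pi\Om|t|/2})$. Both sides of \eqref{JW} are thus holomorphic
in $\theta$, and we may take $\theta$ real. Since $\overline{W_r}=W_{-r}$, the left side equals
\[
E_m(s,u,\theta)=\int_\R\ \prod_\pm\varpi\Big(\frac{m-c}2+t\pm\frac{s+u}2\Big)
\varpi\Big(\frac{m-c}2-t\pm\frac{s-u}2\Big)\,\e^{2\pi\ii\theta t}\,\dd t ,
\]
which is symmetric in its first two arguments. By \eqref{fourier}, the Fourier transform of $W_r$ is
$\varpi(2r)W_{-r}$. Plancherel's formula then gives
\[
J[W_r,W_{r'}](u,\theta)=\frac{\varpi(2r)}{\varpi(2r')}\,J[W_{r'},W_r](\theta,u).
\]
As $\varpi(2r)/\varpi(2r')=D_m(s)$, this says that $E_m(s,u,\theta)=D_m(s)E_{-m}(\theta,s,u)$. The
arguments have been permuted cyclically, so three applications yield
\[
E_m(s,u,\theta)=D_m(s)\,D_{-m}(\theta)\,D_m(u)\,E_{-m}(s,u,\theta).
\]
This is \eqref{JW}, because $D_{-m}=1/D_m$.

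For \eqref{JV}, we use $A_a(t)=\vp(0)^{-1}\e^{-\ii\pi(t+a)^2/2}\varpi(a-t)$, which gives
\[
V_r(t+\tfrac u2)\,\overline{V_{r'}(t-\tfrac u2)}
=\e^{-\ii\pi(u+m-c)(t+s/2)}\,D_{(m-u-c)/2}\big(t-\tfrac s2\big).
\]
The frequency $\theta-(u+m-c)/2$ is real, so \eqref{fourier} evaluates the integral:
\[
J[V_r,V_{r'}](u,\theta)=\e^{\ii\pi s(\theta-u-m+c)}\,\varpi(m-u)\,\varpi(\theta-m)\,\varpi(u-\theta-c).
\]
Dividing by the same expression at $-m$, and using $\varpi(\zeta)\varpi(-\zeta)=1$, one gets \eqref{JV}.

\subsection{The $\Q$--$\Q^*$ relation}

The central identity of the paper is that, for real $\la$ and $\mu$,
\begin{equation}\label{exchange}
\Q(\la)\Q(\mu)^*=\frac{\chi(\la)}{\chi(\mu)}\,\Q(\mu)\Q(\la)^*,\qquad
\Q(\mu)^*\Q(\la)=\frac{\chi(\la)}{\chi(\mu)}\,\Q(\la)^*\Q(\mu),
\end{equation}
where
\begin{equation}\label{chi}
\chi(\la)=\frac{\e^{\ii p\la-2\pi\ii N\la(\la+\kappa_2)}}{\vp(\la+\kappa_1-\kappa_2)^N}
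\quad(\kappa_2<\infty),\qquad
\chi(\la)=\e^{\ii p\la-\ii\pi N\la(3\la+2\kappa_1)}\quad(\kappa_2=\infty).
\end{equation}
By \eqref{phiinv}, the ratio $\chi(\la)/\chi(\mu)$ is continuous as either coupling tends to $+\infty$.
In view of Subsection \ref{sec:bounds}, it is enough to treat finite couplings.

Put $\kappa=(\kappa_1+\kappa_2)/2$ and $\delta=(\kappa_2-\kappa_1)/2$. The definitions give
\[
A_\la(\alpha+\gamma)=\e^{-2\pi\ii\gamma(\la+\alpha)}A_{\gamma-c}(\alpha),\qquad
B_\la(\beta-\gamma)=\e^{2\pi\ii(\delta-\gamma)(\beta+\kappa)}D_{\delta-\gamma}(\beta+\kappa).
\]
The factors $\e^{-2\pi\ii\gamma(\alpha_j+\beta_j)}$ cancel in the product, so that throughout the strip
\begin{equation}\label{KVW}
K_\la(x,y)=n(\la)\prod_{j=1}^N\e^{2\pi\ii\delta\beta_j}A_{\gamma-c}(\alpha_j)\,
D_{\delta-\gamma}(\beta_j+\kappa),\qquad
n(\la)=\e^{\ii p\gamma+2\pi\ii N((\delta-\gamma)\kappa-\la\gamma)}.
\end{equation}
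For real $\la$, the two weights are $V_{\la/2}$ and $W_{\delta-\la/2}$.

Since $|\Phi|=1$, we have $\Q(\la)\Q(\mu)^*=\K_\la\K_\mu^*$. With $u_j=x'_j-x_j$, the kernel of this
operator at $(x,x')$ is $n(\la)\overline{n(\mu)}\prod_j\e^{-2\pi\ii\delta u_j}I_j(\la,\mu)$, where
\[
I_j(\la,\mu)=\int_\R V_{\la/2}(y-x_j)\,\overline{V_{\mu/2}(y-x'_j)}\;
W_{\delta-\la/2}(y-x_{j+1}-\kappa)\,\overline{W_{\delta-\mu/2}(y-x'_{j+1}-\kappa)}\,\dd y .
\]
Multiply the pair of $V$'s by $\e^{\pi\Om y/2}$ and the pair of $W$'s by $\e^{-\pi\Om y/2}$. Both pairs
then decay exponentially, and Plancherel's formula gives, with $X_j=(x_j+x'_j)/2$,
\[
I_j(\la,\mu)=\int_{\R-\ii\Om/4}J[V_{\la/2},V_{\mu/2}](u_j,\theta)\,
J[W_{\delta-\la/2},W_{\delta-\mu/2}](u_{j+1},-\theta)\,\e^{2\pi\ii\theta(X_j-X_{j+1}-\kappa)}\dd\theta .
\]
Apply \eqref{JV} with $m=(\la-\mu)/2$ to the first factor, and \eqref{JW} with $-m$ to the second. The
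two functions of $\theta$ produced in this way cancel, and
\[
I_j(\la,\mu)=\frac{\e^{-\ii\pi\la^2/2}\,\varpi(2\delta-\la)}{\e^{-\ii\pi\mu^2/2}\,\varpi(2\delta-\mu)}\;
\frac{D_m(u_j)}{D_m(u_{j+1})}\;I_j(\mu,\la).
\]
The second fraction telescopes around the chain. Up to constants independent of $\la$,
\[
\e^{-\ii\pi\la^2/2}\varpi(2\delta-\la)\propto\frac{\e^{-2\pi\ii\delta\la}}{\vp(\la-2\delta)},\qquad
n(\la)\big/\,\overline{n(\la)}\propto\e^{\ii p\la-2\pi\ii N\la(\la+\kappa)} .
\]
As $\kappa+\delta=\kappa_2$, this proves the first relation in \eqref{exchange}.

For the second, let $(\sigma x)_j=-x_{-j}$. Then $K_\la(x,y)=K_\la(\sigma y,\sigma x)$, so the kernel of
$\K_\mu^*\K_\la$ at $(x,x')$ equals that of $\K_\la\K_\mu^*$ at $(\sigma x',\sigma x)$. It remains to
note that $\Q(\mu)^*\Q(\la)=\Phi^{-1}\K_\mu^*\K_\la\Phi$.

\subsection{Commutativity and normality}

We turn to $ii)$. Again it suffices to treat finite couplings. Applying \eqref{exchange} three times,
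\begin{equation}\label{triple}
\Q(\la)\Q(\mu)^*\Q(\nu)=\frac{\chi(\la)}{\chi(\mu)}\Q(\mu)\Q(\la)^*\Q(\nu)
=\frac{\chi(\nu)}{\chi(\mu)}\Q(\mu)\Q(\nu)^*\Q(\la)=\Q(\nu)\Q(\mu)^*\Q(\la).
\end{equation}
The outer members are holomorphic in $\la,\bar\mu,\nu$, so they agree for all $\la,\mu,\nu$ in the strip.

The cyclic shift $(\mathsf Uf)(x)=f(x_2,\dots,x_N,x_1)$ is unitary on $\Hp$ and commutes with every
$\Q(\la)$. We claim that, with $\la_\eps=2\delta+c-2\ii\eps$ and some constant $C\ne0$,
\begin{equation}\label{shift}
\varpi(c-2\ii\eps)^N\,\Q(\la_\eps)\longrightarrow C\,\mathsf U\qquad\text{strongly as }\eps\to0^+ .
\end{equation}
Granting this, put $\mu=\la_\eps$ in \eqref{triple} and pass to the weak limit. This gives
$\Q(\la)\Q(\nu)=\Q(\nu)\Q(\la)$. Putting $\nu=\la_\eps$ instead gives
$\Q(\la)\Q(\mu)^*=\Q(\mu)^*\Q(\la)$. The spectral theorem for commuting compact normal operators then
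completes $ii)$.

To prove \eqref{shift}, observe that at $\la_\eps$ the weights in \eqref{KVW} are $A_{\delta-\ii\eps}$
and $D_{\ii\eps-c}(t)=|\varpi(t+\ii\eps-c)|^2$. By \eqref{fourier}, the function
$P_\eps=\varpi(c-2\ii\eps)D_{\ii\eps-c}$ has Fourier transform $D_{-\ii\eps}$, which is positive at the
origin and tends pointwise to $1$. Hence $P_\eps$ is positive and, by L\'evy's continuity theorem, tends
weakly to the Dirac mass at $0$. In the variables $t_j=\beta_j+\kappa$, the left side of \eqref{shift}
applied to $f$ is
\[
n(\la_\eps)\int_{\R^N}\Big(\Phi(y)f(y)\prod_j\e^{2\pi\ii\delta\beta_j}A_{\delta-\ii\eps}(\alpha_j)\Big)
\prod_jP_\eps(t_j)\,\dd t_j,\qquad y_{j-1}=x_j+\kappa-t_j .
\]
By \eqref{ABbound}, $A_{\delta-\ii\eps}$ is uniformly bounded on $\R$ for small $\eps\ge0$. The bracket
is therefore a bounded continuous function of $(\eps,t)$ with values in $\Hp$, and the integral tends to
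its value at $\eps=0$, $t=0$. At that point $\alpha_j-\delta=y_j-y_{j-1}+\kappa_1$, so the dilogarithms
in $\prod_jA_\delta(\alpha_j)$ cancel $\Phi(y)$. The exponentials are constant because
$\sum_j\alpha_j=-\sum_j\beta_j=N\kappa$. Finally $f(y)=\e^{\ii p\kappa}(\mathsf Uf)(x)$, and
\eqref{shift} follows.

\section{The Baxter equation and the eigenvalues}\label{sec:TQ}

\subsection{Continuation to a half-plane}\label{sec:half}

We show that $(g,\Q(\la)f)$ is holomorphic in $\Im\la<\Om/2$. Let
$w_\la(x)=A_\la(u-x)B_\la(x-v)$ with $v$ real. For a Gaussian $g$ of one variable, set
\[
G_g(\la;u,v)=\int_{\R-\ii h}g(x)\,w_\la(x)\,\dd x,\qquad \ell<h<\tfrac\Om2+\min(0,\ell-\Im u).
\]
The integrand has no pole in this range of $h$. Thus $G_g$ is independent of $h$, and holomorphic in
$(\la,u)$ for $\Im\la<\Om/2$, $\Im u<\Om/2$. For $g=\prod_jg_j(x_j)\in\G$ and $\la$ in the strip,
\begin{equation}\label{weakQ}
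\big(g,\Q(\la)f\big)=\int_{\R^N}\Phi(y)f(y)\prod_{j=1}^NG_{g_j}(\la;y_j,y_{j-1})\,\dd y .
\end{equation}
Indeed, on the contour $\R-\gamma$ the right side is
$\e^{-\ii p\gamma}\big(g(\cdot-\gamma\one),\Q(\la)f\big)$, and \eqref{transl} applies.

Now let $\ell<\Om/2$ be arbitrary, let $u$ be real, and use $\alpha=u-x$ as the variable. In the strip
$\ell<\Im\alpha<\Om/2$, the only poles of $w_\la$ are finitely many poles of $A_\la$. To the left of
these, we may move the contour to a positive height within this strip. The resulting step-shaped contour
does not depend on $u$ or $v$. Along it, \eqref{ABbound} and $\varrho>\ell$ give, for some $\eps>0$,
\[
|w_\la(x)|\lesssim\e^{2\pi\ell(u-x)_+-\eps(u-x)_-}\;\e^{-(2\pi\ell+\eps)(v-x)_+}.
\]
Dropping $x$ from the exponents costs a factor $\e^{\mathrm{const}\,|x|}$, which the Gaussian absorbs.
Hence $|G_g|\lesssim\e^{2\pi\ell(u_+-v_+)-\eps(u_-+v_+)}$. The terms in $\ell$ telescope, and
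\[
\prod_j\big|G_{g_j}(\la;y_j,y_{j-1})\big|\lesssim\e^{-\eps\sum_j|y_j|},
\]
locally uniformly in $\la$. So \eqref{weakQ} converges and is holomorphic in the whole half-plane.

\subsection{The Baxter equation}\label{sec:baxter}

We now derive \eqref{baxter}. Write $a=q[u-x]$, $b=q^{-1}[x-v]$ and $\eta=q^{-1}d_1z$. The difference
equation \eqref{phidiff} gives
\begin{gather*}
R:=\frac{w_\la(x+\ii\om)}{w_\la(x)}=\frac{(z+a)(1+d_2b)}{1-\eta b},\\
\frac{w_{\la-\ii\om}(x+\ii\om)}{w_\la(x)}=qza(1+d_2b),\qquad
\frac{w_{\la+\ii\om}(x)}{w_\la(x)}=\frac{q(z+a)}{za(1-\eta b)} .
\end{gather*}
Let the entries of the Lax matrix act on $w_\la$. The resulting matrix
\[
\frac{\Lax(\la)w_\la}{w_\la}=\begin{pmatrix}z-R&[x](zd_2+\eta R)\\-[-x]&-d_2\end{pmatrix}
\]
has determinant $(d_2+\eta)R$ and sends the vector $(1,q^{-1}[-v])^t$ to
$-a(1+d_2b)\,(1,q^{-1}[-u])^t$. With
$M(u)=\left(\begin{smallmatrix}1&0\\q^{-1}[-u]&1\end{smallmatrix}\right)$, this means that
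\[
M(u)^{-1}\big(\Lax(\la)w_\la\big)(x)\,M(v)=
\begin{pmatrix}-(qz)^{-1}w_{\la-\ii\om}(x+\ii\om)&*\\0&-(z/q)(d_2+\eta)\,w_{\la+\ii\om}(x)\end{pmatrix}.
\]
Suppose first that $\ell<-2\Om$ and $\Im u<\ell-2\Om$. Then $w_\la$ and $w_{\la\pm\ii\om}$ have no pole
in $0\le\Im x\le\Om$, and $\R$ is an admissible contour for all three. We may integrate against $g$ over
$\R$ and move the shifts onto $g$. This gives
\begin{equation}\label{triang}
M(u)^{-1}\,G_{\Lax(\la)^tg}(\la;u,v)\,M(v)=
\begin{pmatrix}-(qz)^{-1}G_{g(\cdot-\ii\om)}(\la-\ii\om;u,v)&*\\
0&-(z/q)(d_2+\eta)\,G_g(\la+\ii\om;u,v)\end{pmatrix},
\end{equation}
where $\Lax^t$ is obtained by transposing each operator entry in its place. By analytic continuation,
\eqref{triang} holds for real $u$ and $\Im(\la+\ii\om)<\Om/2$.

Take $(g,u,v)=(g_j,y_j,y_{j-1})$, multiply over $j=N,\dots,1$ and take the trace. The matrices $M$
cancel, and only the two products of diagonal entries survive. Inserting this into \eqref{weakQ},
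\[
\big(g,\tm_\om(\la)\Q(\la)f\big)=(-qz)^{-N}\big(g(\cdot-\ii\om\one),\Q(\la-\ii\om)f\big)
+\Delta^+_\om(\la)\big(g,\Q(\la+\ii\om)f\big).
\]
By \eqref{transl}, continued in $\la$, the shift of $g$ amounts to a factor $\e^{-\om p}$. This is
\eqref{baxter}. Solving it for $\Q(\la+\ii\om)$ continues the matrix elements meromorphically to $\C$ in
steps of $\Re\om$, and both Baxter equations persist. This proves $iii)$.

\subsection{Analytic properties of the eigenvalues}

Let $\psi$ be a joint eigenvector whose eigenvalue $\qq$ is not identically zero. Choose $g$ with
$(g,\psi)\neq0$. Then $\qq(\la)=(g,\Q(\la)\psi)/(g,\psi)$ is holomorphic in $\Im\la<\Om/2$ by Subsection
\ref{sec:half}. Write $F^\sharp(\la)=\overline{F(\bar\la)}$. By normality,
$\Q(\mu)^*\psi=\overline{\qq(\mu)}\psi$. Apply \eqref{exchange} to $\psi$, with a real $\mu$ such that
$\qq(\mu)\ne0$. We obtain the reflection formula
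\begin{equation}\label{reflection}
\qq(\la)=C_\psi\,\chi(\la)\,\qq^\sharp(\la),\qquad C_\psi\ne0,
\end{equation}
first for real $\la$ and then everywhere. Now $\qq^\sharp$ is holomorphic in $\Im\la>-\Om/2$, and the two
half-planes cover $\C$. It remains to look at \eqref{chi}.
\begin{itemize}
\item For the $q$-Toda and Toda$_2$ chains, $\chi$ is the exponential of a polynomial. Hence $\qq$ is
\emph{entire}.
\item For finite couplings, the poles of $\qq$ are those of $\vp(\la+\kappa_1-\kappa_2)^{-N}$, with the
order lowered only by zeros of $\qq^\sharp$. Since $\varpi$ has a simple zero at $c$, \eqref{shift} shows
that the pole at $\kappa_2-\kappa_1+c$ has order exactly $N$. It also shows that no joint eigenvalue
vanishes identically in this case.
\end{itemize}
This proves $iv)$.

\subsection{The scalar equation and the commutation with $\tm$}

It remains to prove $v)$. For $\psi$ as above, the identity $(g,\Q(\la)\psi)=\qq(\la)(g,\psi)$ holds for
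all $g\in\G$ and all $\la$ by continuation. Thus \eqref{baxter} says that
$\tm_\om(\la)\psi=\tau_\om(\la)\psi$, where $\tau_\om$ is defined by
\begin{equation}\label{scalar}
\tau_\om(\la)\,\qq(\la)=\Delta^-_\om(\la)\,\qq(\la-\ii\om)+\Delta^+_\om(\la)\,\qq(\la+\ii\om).
\end{equation}
Being equal to $(g,\tm_\om(\la)\psi)/(g,\psi)$, the function $\tau_\om$ is a polynomial in $z$.

From \eqref{chi} and \eqref{phidiff} one finds, for all values of the couplings,
\[
\frac{\chi(\la)}{\chi(\la+\ii\om)}=\e^{\om p}(z/q)^{2N}(d_2+q^{-1}d_1z)^N
=\frac{\Delta^+_\om(\la)}{(\Delta^-_{\bar\om})^\sharp(\la)} .
\]
Set $\Theta_\om(\la)=\Delta^-_\om(\la)\,\qq(\la-\ii\om)/\qq(\la)$. By \eqref{reflection}, equation
\eqref{scalar} becomes $\tau_\om=\Theta_\om+\Theta_{\bar\om}^\sharp$. Therefore
$\tau_{\bar\om}^\sharp=\tau_\om$. For $f\in\D$ we then have
\begin{equation}\label{twosides}
\big\langle\tm_{\bar\om}(\bar\mu)f,\psi\big\rangle=\tau_\om(\mu)\langle f,\psi\rangle,\qquad
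\big\langle\psi,\tm_\om(\mu)f\big\rangle=\tau_\om(\mu)\langle\psi,f\rangle .
\end{equation}
The first equality is the eigenvalue equation, rewritten with \eqref{pairing}. The second is the complex
conjugate of the first, taken at $(\bar\om,\bar\mu)$.

Let $(\psi_n)$ be the basis of $ii)$. For $f,f'\in\D$ and $\la$ in the strip, \eqref{twosides} gives
\[
\big\langle\tm_{\bar\om}(\bar\mu)f',\Q(\la)f\big\rangle
=\sum_{n:\,\qq_n\not\equiv0}\tau_{\om,n}(\mu)\,\qq_n(\la)\,\langle f',\psi_n\rangle\langle\psi_n,f\rangle
=\big\langle f',\Q(\la)\tm_\om(\mu)f\big\rangle .
\]
By \eqref{pairing}, this is $\tm_\om(\mu)\Q(\la)f=\Q(\la)\tm_\om(\mu)f$, and it extends to all $\la$ by
$iii)$.

For finite couplings, the second equality in \eqref{twosides} holds for every $\psi_n$. The transfer
matrices are then all diagonal in one basis, so they commute on $\D$. They are polynomial in $d_1,d_2$,
so this remains true for the $q$-Toda and Toda$_2$ chains. The theorem is proved. \hfill$\square$

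\section{Conclusion}

The properties of the Baxter operator of \cite{BKP} follow from two computations on its kernel: the
exchange relation \eqref{exchange} and the triangularisation \eqref{triang}. The first replaces both the
intertwiners and the pinching argument. It also gives the pure point spectrum of $\Q(\la)$ at fixed
momentum, which \cite{BKP} assumes.

For finite couplings, the eigenbasis of $\Q$ diagonalises both transfer matrices. For the $q$-Toda and
Toda$_2$ chains we obtain this on the orthogonal complement of $\bigcap_\la\ker\Q(\la)$. We have not
shown that this common kernel is trivial, and the theorem does not require it.

\appendix
\section{Special functions}\label{app}

The facts below are standard; see the appendices of \cite{FKV,BT06}, and \cite{Vo}.

\subsection{The quantum dilogarithm}

For $|\Im\zeta|<\Om/2$, set
\[
\vp(\zeta)=\exp\int_{\R+\ii0}\frac{\e^{2\ii\zeta t}}{4\sinh(\om_1t)\sinh(\om_2t)}\,\frac{\dd t}t .
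\]
This is Faddeev's quantum dilogarithm at $-\zeta$, and it equals $\mathcal S(\zeta-c)$ in the notation of
\cite{BKP}. It extends meromorphically to $\C$. Its zeros are the points $c+\ii k\om_1+\ii l\om_2$ with
$k,l\in\mathbb N=\{0,1,\dots\}$, counted with multiplicity, and its poles are their opposites. For
either period $\om$,
\begin{gather}
\vp(\zeta+\ii\om)=\big(1+q^{-1}[\zeta]\big)\,\vp(\zeta),\label{phidiff}\\
\vp(\zeta)\vp(-\zeta)=\vp(0)^2\,\e^{\ii\pi\zeta^2},\qquad
\overline{\vp(\zeta)}=1/\vp(\bar\zeta).\label{phiinv}
\end{gather}
Moreover $\vp(\zeta)\to1$ as $\Re\zeta\to+\infty$, uniformly in horizontal strips. Together with
\eqref{phiinv}, this gives
\begin{equation}\label{phibound}
|\vp(\zeta)|^{\pm1}\lesssim\e^{\pm2\pi\,\Im\zeta\,\max(-\Re\zeta,0)}
\end{equation}
in any horizontal strip, at a positive distance from the poles of $\vp^{\pm1}$.

\subsection{The Fourier transform}

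The function $\varpi(\zeta)=\e^{-\ii\pi\zeta^2/2}\vp(\zeta)/\vp(0)$ satisfies
$\varpi(\zeta)\varpi(-\zeta)=1$ and $\overline{\varpi(\zeta)}=\varpi(-\bar\zeta)$. By \eqref{phibound},
the even function $D_a(t)=\varpi(a+t)\varpi(a-t)$ is $O(\e^{2\pi|t|\Im a})$ as $t\to\pm\infty$. The
integral analogue of Ramanujan's summation formula reads
\begin{equation}\label{fourier}
\int_\R D_a(t)\,\e^{2\pi\ii\theta t}\,\dd t=\varpi(2a+c)\,D_{-a-c}(\theta),
\qquad-\Om/2<\Im a<0,\quad\theta\in\R .
\end{equation}

\end{document}
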